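\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Weighted Sobolev classes on a John domain with weights depending
on the distance to an $h$-set: a direct proof of the embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\section{Introduction}

Fix $d$, $r\in\N$, a bounded domain $\Omega\subset\R^d$ and measurable
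weights $g$, $v:\Omega\to(0,\infty)$. The symbol $\nabla^rf$ stands for
the collection of all distributional derivatives of $f$ of order $r$,
and $|\nabla^rf|$ for the largest of their moduli. The weighted Sobolev
class and the weighted Lebesgue space are
$$
W^r_{p,g}(\Omega)=\Bigl\{f:\ \Bigl\|\frac{\nabla^rf}{g}\Bigr\|_{L_p(\Omega)}\le 1\Bigr\},
$$
$$
L_{q,v}(\Omega)=\bigl\{f:\ \|f\|_{L_{q,v}(\Omega)}:=\|vf\|_{L_q(\Omega)}<\infty\bigr\}.
$$

Vasil'eva \cite{vas} (see also \cite{vas_rjmp}) proved an embedding
theorem for these classes when $\Omega$ is a John domain and the weights
are functions of the distance to an $h$-set $\Gamma\subset\partial\Omega$.
She arranges the Whitney cubes of $\Omega$ in a tree and proves a
two-weighted Hardy inequality on it, by means of the
Evans -- Harris -- Pick criterion and a comparison with regular trees.
Reshetnyak's integral representation and Sobolev's theorem on Riesz
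potentials then lead back to $\Omega$. Her later proof \cite{vas_smj}
admits more general weights and again rests on estimates for summation
operators on trees \cite{vas_tree}. She notes in \cite[\S 2]{vas_lim}
that such estimates become easier for non-critical exponents.

Closely related results are known as improved or weighted Poincar\'e
inequalities on John domains. One approach adds up local inequalities
along chains of cubes or balls; see Chua \cite{chua},
Hurri-Syrj\"anen \cite{hurri}, and Chua and Wheeden \cite{chua_wh}.
Using a Hardy inequality on a tree, L\'opez-Garc\'\i a and Ojea
\cite{lgo} treated the case $r=1$, $p=q$ for powers of
$\dist(\cdot,\partial\Omega)$. Their restriction on the exponent is
stated in terms of the Assouad dimension and corresponds to
(\ref{muck}) below. Another approach, followed for $r=1$ by Drelichman
and Dur\'an \cite{dd}, combines an integral representation with duality
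and with weighted bounds for fractional integrals and the maximal
function.

Here we give a short proof of Vasil'eva's theorem. It needs no Whitney
cubes, chains or trees, no local embedding theorem, and no bounds for
potentials or maximal functions. Apart from basic facts on weak
derivatives and Lebesgue points, it uses only Fubini's theorem and the
inequalities of H\"older and Minkowski.

Below $|x|$ is the Euclidean norm of $x\in\R^d$, and
$B_t(x)=\{y:\ |y-x|\le t\}$.

\begin{Def}
\label{fca}
Let $a>0$. A bounded domain $G\subset\R^d$ belongs to ${\bf FC}(a)$ if
it has a point $x_*$ (the center) to which every $x\in G$ can be joined
by a curve $\gamma_x:[0,T(x)]\to G$, parametrized by arc length, so that
$$
\gamma_x(0)=x,\qquad \gamma_x(T(x))=x_*,\qquad
B_{at}(\gamma_x(t))\subset G\quad (0\le t\le T(x)).
$$
Members of the classes ${\bf FC}(a)$ are called John domains.
\end{Def}

\begin{Def}
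\label{hset}
Let $h$ be positive and non-decreasing on $(0,1]$. A nonempty compact
set $\Gamma\subset\R^d$ is an $h$-set if there are $c_*\ge1$ and a
finite Borel measure $\mu$ with $\supp\mu=\Gamma$ such that
$$
c_*^{-1}h(t)\le\mu(B_t(x))\le c_*h(t),\qquad x\in\Gamma,\quad 0<t\le1.
$$
\end{Def}

Let ${\cal S}$ be the class of locally absolutely continuous functions
$\Phi:(0,\infty)\to(0,\infty)$ with $t\Phi'(t)/\Phi(t)\to0$ as
$t\to+0$. It is closed under products and real powers.

The following assumptions are in force throughout. The domain
$\Omega\in{\bf FC}(a)$ is normalized, as in \cite{vas}, by
$\Omega\subset[-\frac12,\frac12]^d$. The set
$\Gamma\subset\partial\Omega$ is an $h$-set,
$\ell(x)=\dist(x,\Gamma)$, and
\begin{equation}
\label{weights}
h(t)=t^\theta\Lambda(t),\qquad g=\ell^{-\beta_g}\Psi_g(\ell),\qquad
v=\ell^{-\beta_v}\Psi_v(\ell),
\end{equation}
where $0\le\theta<d$ and $\Lambda$, $\Psi_g$, $\Psi_v\in{\cal S}$.
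Further, $1\le p\le\infty$, $1\le q<\infty$,
\begin{equation}
\label{delta}
\delta:=r+\frac dq-\frac dp>0,
\end{equation}
\begin{equation}
\label{muck}
\beta_vq<d-\theta.
\end{equation}
Put $\beta=\beta_g+\beta_v$, $\Psi=\Psi_g\Psi_v$, and define
$s\in[1,\infty]$ by $\frac1s=\bigl(\frac1q-\frac1p\bigr)_+$. One of two
conditions is required:
\begin{equation}
\label{beta}
\text{a) }\ \beta<\delta-\frac\theta s,\qquad\qquad
\text{b) }\ \beta=\delta-\frac\theta s.
\end{equation}
In the critical case b) it is also required that, for small $t$,
\begin{equation}
\label{logs}
\Lambda(t)=|\log t|^\gamma\tau(|\log t|),\qquad
\Psi(t)=|\log t|^{-\alpha}\rho(|\log t|),
\end{equation}
where $\log=\log_2$, the functions $t\mapsto\tau(1/t)$ and
$t\mapsto\rho(1/t)$ belong to ${\cal S}$, and
\begin{equation}
\label{alpha}
\alpha>\frac{1-\gamma}{s}.
\end{equation}
In the notation of \cite{vas}, $\alpha=\alpha_g+\alpha_v$ and
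$\rho=\rho_g\rho_v$. That paper assumes in addition that $p>1$ and
$\gamma<0$; we need neither restriction.

Let $\mathfrak{Z}$ be the list
$(r,d,p,q,a,c_*,\theta,\beta_g,\beta_v,\Lambda,\Psi_g,\Psi_v)$,
supplemented in case b) by $(\alpha,\gamma,\rho,\tau)$. By
${\cal P}_{r-1}(\Omega)$ we mean the polynomials of degree less than
$r$, regarded as functions on $\Omega$.

\begin{Trm}
\label{main}
We have ${\cal P}_{r-1}(\Omega)\subset L_{q,v}(\Omega)$, and there is a
linear operator $P:L_1^{\rm loc}(\Omega)\to{\cal P}_{r-1}(\Omega)$,
continuous on $L_{q,v}(\Omega)$, such that
$$
\|f-Pf\|_{L_{q,v}(\Omega)}\le C(\mathfrak{Z})
\Bigl\|\frac{\nabla^rf}{g}\Bigr\|_{L_p(\Omega)},\qquad
f\in\operatorname{span}W^r_{p,g}(\Omega).
$$
\end{Trm}

This is Theorem 1 of \cite{vas}. We derive it from Theorem \ref{local},
which also contains the localized estimates of \cite[Theorem 2]{vas}.

The model for the argument is the classical proof of Hardy's inequality
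in which one writes $\frac1x\int_0^x\varphi(t)\,dt=\int_0^1\varphi(ux)\,du$
and moves the norm inside the integral over $u$ (cf.\
\cite[Appendix A]{stein}). We make the substitution $t=u\,\ell(x)$ along
the curve $\gamma_x$. For fixed $u$ the norm is then estimated by
changing the order of integration. The remaining integral over $u$
converges at zero by (\ref{delta}) and at infinity by (\ref{muck}). The
weight $g$ and condition (\ref{beta}) enter only afterwards, through
H\"older's inequality, so the critical case costs just one more
numerical series.

Sections 2 and 3 contain the notation and two elementary lemmas. In
Section 4 we define $P$, which is Sobolev's averaged Taylor polynomial,
and bound $f-Pf$ pointwise. The idea of that section is Reshetnyak's
\cite{resh}. The averaging over the curves $\gamma_x(t)+tz$ follows
Acosta, Dur\'an and Muschietti \cite{adm}, and its use for keeping track
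of the distance to the boundary follows \cite[\S 2]{dd}. Section 5
contains the substitution argument, which takes the place of Sections
4--6 of \cite{vas} and of the potential estimates in its Section 7. The
embedding theorem is deduced in Section 6.

\section{Notation}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on
$\mathfrak{Z}$ and on the auxiliary parameters fixed in the statement at
hand. The relation $X\asymp Y$ means $X\lesssim Y\lesssim X$. Lebesgue
measure is denoted by $\mes$, and $\nu\in\Z_+^d$ is a multi-index of
order $|\nu|$.

The class ${\bf FC}(a)$ grows as $a$ decreases, so we assume $a\le1$.
The function $\ell$ is $1$-Lipschitz on $\R^d$, and $0<\ell\le\sqrt d$
on $\Omega$. In particular, $g$ and $v$ are positive and continuous on
$\Omega$.

Using (\ref{muck}) and $\theta<d$, we fix numbers $\lambda$ and
$\varkappa$, depending only on $\mathfrak{Z}$, such that
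\begin{equation}
\label{lamkap}
\lambda>\beta_v,\qquad 0<\varkappa<d-\theta,\qquad \lambda q<\varkappa.
\end{equation}

\section{Preliminary results}

The following textbook fact (see \cite[\S 1.1.2]{mazya}) serves only to
give a meaning to the lower derivatives of $f$.

\begin{trma}
\label{loc}
If all derivatives of order $r$ of a distribution $f$ on an open set $G$
are locally integrable, then so are all $\partial^\nu f$ with
$|\nu|\le r$; that is, $f\in W^r_{1,{\rm loc}}(G)$.
\end{trma}

Since $g$ is locally bounded, this applies to every
$f\in\operatorname{span}W^r_{p,g}(\Omega)$.

The next two lemmas are known. The first is Potter's bound for slowly
varying functions, and a version of the second appears in
\cite[\S 3]{vas_lim}. We include their proofs.

\begin{Lem}
\label{potter}
Fix $\Phi\in{\cal S}$, $\varepsilon>0$ and $A>0$. Then
$$
\frac{\Phi(t)}{\Phi(t')}\lesssim
\max\Bigl\{\frac t{t'},\frac{t'}t\Bigr\}^{\varepsilon},\qquad t,\ t'\in(0,A].
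$$
\end{Lem}

\begin{proof}
On some interval $(0,t_0)$ we have $|(\ln\Phi)'(t)|\le\varepsilon/t$
a.e., and on $[t_0,A]$ the function $\ln\Phi$ is bounded. Hence
$|\ln\Phi(t)-\ln\Phi(t')|\le\varepsilon|\ln(t/t')|+{\rm const}$.
\end{proof}

Thus a function $t^b\Phi(t)$, $b\in\R$, has comparable values at
comparable points of $(0,A]$. In particular, measuring distances in
another norm, as is allowed in \cite{vas}, changes $g$, $v$ and $a$ only
by bounded factors.

\begin{Lem}
\label{tube}
Fix $A>0$. For $z\in\R^d$, $0<R\le A$ and $t>0$ let
$U=\{x\in B_R(z):\ \ell(x)\le t\}$. Then
\begin{equation}
\label{tube1}
\mes U\lesssim t^d\,\frac{h(R)}{h(t)}\qquad\text{if } t\le R,
\end{equation}
\begin{equation}
\label{tube2}
\mes U\lesssim R^d\Bigl(1+\frac Rt\Bigr)^{-\varkappa}\qquad\text{for all } t>0.
\end{equation}
\end{Lem}

\begin{proof}
Let $t\le R$. For $x\in U$ the ball $B_{2t}(x)$ lies in $B_{3R}(z)$ and
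contains a ball of radius $\min\{t,1\}$ centered on $\Gamma$, so
$\mu(B_{2t}(x))\gtrsim h(t)$. The set $\Gamma\cap B_{3R}(z)$ can be
covered by at most $C(d,A)$ balls of radius $\min\{R,1\}$ centered on
$\Gamma$, so $\mu(B_{3R}(z))\lesssim h(R)$. By Fubini's theorem,
$$
h(t)\mes U\lesssim\int_U\mu(B_{2t}(x))\,dx
\le\int_{B_{3R}(z)}\mes B_{2t}(y)\,d\mu(y)\lesssim t^dh(R).
$$
This is (\ref{tube1}). By Lemma \ref{potter} with
$\varepsilon=d-\theta-\varkappa$, we have
$t^dh(R)/h(t)\lesssim R^d(t/R)^\varkappa$, which gives (\ref{tube2}) for
$t\le R$. For $t>R$ it suffices to note that $U\subset B_R(z)$.
\end{proof}

\section{Construction of the operator $P$}

From now on $G\subset\Omega$ is a domain of class ${\bf FC}(a)$ with
center $x_*$. For Theorem \ref{main} only $G=\Omega$ is needed.

Put $T=a^{-1}\dist(x_*,\partial G)$. Definition \ref{fca} with $t=T(x)$
shows that $T(x)\le T$. We let each curve rest at the center until time
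$T$, that is, $\gamma_x(t)=x_*$ for $T(x)\le t\le T$. The extended curve
is $1$-Lipschitz, and
\begin{equation}
\label{john}
\dist(\gamma_x(t),\R^d\setminus G)\ge at,\qquad 0\le t\le T.
\end{equation}

Fix $\psi\in C_0^\infty(\R^d)$, depending only on $a$ and $d$, with
$\supp\psi\subset B_{a/2}(0)$ and $\int\psi=1$. For
$f\in W^r_{1,{\rm loc}}(G)$ set
$$
F_x(y)=\sum_{|\nu|<r}\frac{(x-y)^\nu}{\nu!}\,\partial^\nu f(y),\qquad
Pf(x)=\int F_x(x_*+Tz)\,\psi(z)\,dz.
$$
Integration by parts gives
\begin{equation}
\label{defP}
Pf(x)=T^{-d}\int_{B_{aT/2}(x_*)}f(y)\sum_{|\nu|<r}\frac{(-1)^{|\nu|}}{\nu!}\,
\partial_y^\nu\Bigl[(x-y)^\nu\psi\Bigl(\frac{y-x_*}T\Bigr)\Bigr]dy.
\end{equation}
This formula defines a linear operator
$P:L_1^{\rm loc}(\Omega)\to{\cal P}_{r-1}(\Omega)$. Each coefficient of
$Pf$ is the integral of $f$ against a bounded function over the compact
set $B_{aT/2}(x_*)\subset G$, where $v$ is bounded away from zero.
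Therefore $P$ is continuous on $L_{q,v}(\Omega)$.

For $x\in G$ and $u>0$ define
\begin{equation}
\label{defE}
E_u(x)=\Bigl\{y\in G:\ |x-y|\le2u\,\ell(x),\quad
\frac a7\le\frac{\ell(y)}{(1+u)\,\ell(x)}\le2\Bigr\}.
\end{equation}
The condition $y\in E_u(x)$ describes a Borel set of triples $(x,y,u)$
and does not involve the curves. So we never need $\gamma_x$ to depend
measurably on $x$.

\begin{Lem}
\label{pointwise}
Let $f\in W^r_{1,{\rm loc}}(G)$. Then for almost all $x\in G$
$$
|f(x)-Pf(x)|\lesssim\int_0^\infty(u\,\ell(x))^{r-d}
\int_{E_u(x)}|\nabla^rf(y)|\,dy\ \frac{du}u.
$$
\end{Lem}

\begin{proof}
Let $x$ be a Lebesgue point of all $\partial^\nu f$, $|\nu|<r$. For
$0<t\le T$ write $K_t=B_{at/2}(\gamma_x(t))$. Since
$|\gamma_x(t)-x|\le t$ and $\Gamma\cap G=\varnothing$, it follows from
(\ref{john}) that $K_t\subset G$ and
\begin{equation}
\label{Kt}
|x-y|\le2t,\qquad \ell(y)\ge at/2\qquad\text{for } y\in K_t.
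\end{equation}
For such $y$ we get $\ell(y)\le2(\ell(x)+t)$ and
$\ell(x)+t\le\ell(y)+3t\le7\ell(y)/a$. Hence
\begin{equation}
\label{KE}
K_t\subset E_u(x)\qquad\text{for } t=u\,\ell(x)\le T.
\end{equation}

Consider the function
$$
m(t)=\int F_x(\gamma_x(t)+tz)\,\psi(z)\,dz,\qquad 0<t\le T.
$$
We have $m(T)=Pf(x)$. By the choice of $x$,
$$
|m(t)-f(x)|\lesssim t^{-d}\int_{B_{2t}(x)}|F_x(y)-f(x)|\,dy\to0
\qquad\text{as } t\to+0.
$$
Since $F_x\in W^1_{1,{\rm loc}}(G)$, its mollification
$\int F_x(y+tz)\psi(z)\,dz$ is smooth in $(y,t)$ on the open set where
$t>0$ and $B_{at/2}(y)\subset G$, and its first derivatives may be taken
under the integral sign. So $m$ is locally Lipschitz on $(0,T]$, and
$$
m'(t)=\int(\dot\gamma_x(t)+z)\cdot\nabla F_x(\gamma_x(t)+tz)\,\psi(z)\,dz
\qquad\text{a.e.}
$$
When $F_x$ is differentiated, all terms except those of highest order
cancel:
$$
\partial_iF_x(y)=\sum_{|\nu|=r-1}\frac{(x-y)^\nu}{\nu!}\,\partial_i\partial^\nu f(y).
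$$
Together with (\ref{Kt}), this yields
$$
|f(x)-Pf(x)|\le\int_0^T|m'(t)|\,dt\lesssim
\int_0^Tt^{r-d}\int_{K_t}|\nabla^rf(y)|\,dy\ \frac{dt}t.
$$
Now substitute $t=u\,\ell(x)$ and apply (\ref{KE}).
\end{proof}

\section{The Hardy-type inequality on a John domain: case $p\le q$}

The weight $g$ and conditions (\ref{beta})--(\ref{alpha}) play no part
in this section.

\begin{Lem}
\label{hardy}
Let $1\le p\le q<\infty$, and let (\ref{delta}) and (\ref{muck}) hold.
Then for every $f\in W^r_{1,{\rm loc}}(G)$
$$
\|v\,(f-Pf)\|_{L_q(G)}\lesssim\|v\,\ell^{\delta}\,\nabla^rf\|_{L_p(G)}.
$$
\end{Lem}

\begin{proof}
Put $\varphi=v\,\ell^\delta|\nabla^rf|$. By homogeneity, it is enough to
bound the left-hand side by a constant when $\|\varphi\|_{L_p(G)}\le1$.

If $y\in E_u(x)$, then $\ell(y)\asymp(1+u)\ell(x)$. Lemma \ref{potter}
with $\varepsilon=\lambda-\beta_v$ gives
$v(x)\lesssim(1+u)^\lambda v(y)$, whence
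$$
v(x)\,|\nabla^rf(y)|\lesssim(1+u)^{\lambda-\delta}\,\ell(x)^{-\delta}\,\varphi(y).
$$
Since $\mes E_u(x)\lesssim(u\,\ell(x))^d$, H\"older's inequality gives
$$
\int_{E_u(x)}\varphi(y)\,dy\lesssim(u\,\ell(x))^{d-d/p}\,\|\varphi\|_{L_p(E_u(x))}.
$$
We insert both estimates in Lemma \ref{pointwise} and use
$r-\frac dp=\delta-\frac dq$. For almost all $x\in G$ we obtain
\begin{equation}
\label{dil}
v(x)\,|f(x)-Pf(x)|\lesssim\int_0^\infty u^\delta(1+u)^{\lambda-\delta}H_u(x)\,\frac{du}u,
\end{equation}
where
$$
H_u(x)=(u\,\ell(x))^{-d/q}\,\|\varphi\|_{L_p(E_u(x))}.
$$

Fix $u>0$. As $q\ge p$ and $\|\varphi\|_{L_p(E_u(x))}\le1$, the $q$-th
power of this norm does not exceed its $p$-th power. By Fubini's theorem,
\begin{equation}
\label{fub}
\int_GH_u(x)^q\,dx\le\int_G\varphi(y)^p
\int_{\{x\in G:\ y\in E_u(x)\}}\frac{dx}{(u\,\ell(x))^d}\ dy.
\end{equation}
Given $y\in G$, put $t=\frac{7\ell(y)}{a(1+u)}$. By (\ref{defE}), every
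$x$ in the inner integral satisfies
$$
\frac{at}{14}\le\ell(x)\le t,\qquad x\in B_{2ut}(y).
$$
So the integrand is $\lesssim(ut)^{-d}$. By (\ref{tube2}) with
$R=2ut\le14\sqrt d/a$, the set of such $x$ has measure
$\lesssim(ut)^d(1+u)^{-\varkappa}$. Hence (\ref{fub}) gives
$$
\|H_u\|_{L_q(G)}\lesssim(1+u)^{-\varkappa/q}.
$$

Minkowski's integral inequality, applied to (\ref{dil}), now yields
\begin{equation}
\label{final}
\|v\,(f-Pf)\|_{L_q(G)}\lesssim
\int_0^\infty u^\delta(1+u)^{\lambda-\delta-\varkappa/q}\,\frac{du}u.
\end{equation}
The integral converges at zero because $\delta>0$, and at infinity
because $\lambda q<\varkappa$.
\end{proof}

\section{The proof of the embedding theorem}

We prove the estimate for an arbitrary John subdomain, with a constant
that reflects how close the subdomain is to a point of $\Gamma$.

\begin{Trm}
\label{local}
Let $z\in\Gamma$, $0<R\le\sqrt d$, and let $G\subset\Omega\cap B_R(z)$
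be a domain of class ${\bf FC}(a)$. Let $P$ be the operator
(\ref{defP}), which is linear and continuous from $L_{q,v}(\Omega)$ to
${\cal P}_{r-1}(\Omega)$. Then for every
$f\in\operatorname{span}W^r_{p,g}(\Omega)$
$$
\|f-Pf\|_{L_{q,v}(G)}\lesssim M(R)\,\Bigl\|\frac{\nabla^rf}g\Bigr\|_{L_p(G)},
$$
with a constant depending only on $\mathfrak{Z}$. Here, with
$L=\log(2\sqrt d/R)\ge1$,
$$
M(R)=\begin{cases}
R^{\delta-\beta}\,\Psi(R)&\text{in case a) of (\ref{beta})},\\
R^{\theta/s}\,L^{-\alpha+1/s}\,\rho(L)&\text{in case b) of (\ref{beta})}.
\end{cases}
$$
\end{Trm}

\begin{proof}
{\bf Step 1.} We first show that
\begin{equation}
\label{holder}
\|f-Pf\|_{L_{q,v}(G)}\lesssim N\,\Bigl\|\frac{\nabla^rf}g\Bigr\|_{L_p(G)},
\qquad N:=\|g\,v\,\ell^{\delta-d/s}\|_{L_s(G)}.
\end{equation}
If $p\le q$, then $s=\infty$, and this follows at once from Lemma
\ref{hardy}. If $p>q$, we apply Lemma \ref{hardy} to the pair of
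exponents $(q,q)$, for which the number (\ref{delta}) equals $r>0$. The
left-hand side of (\ref{holder}) is then
$\lesssim\|v\,\ell^r\nabla^rf\|_{L_q(G)}$. Since $r=\delta-\frac ds$ and
$\frac1q=\frac1s+\frac1p$, H\"older's inequality gives (\ref{holder}).

{\bf Step 2.} Put $t_k=2^{-k}R$ for $k\in\Z_+$, and
$$
w(t)=t^{\delta-\beta}\,\Psi(t)\,h(t)^{-1/s}
=t^\sigma\,\Psi(t)\,\Lambda(t)^{-1/s},\qquad
\sigma=\delta-\beta-\frac\theta s.
$$
Since $0<\ell\le R$ on $G$, the layers
$G_k=\{x\in G:\ t_{k+1}<\ell(x)\le t_k\}$ partition $G$. On $G_k$, by
Lemma \ref{potter},
$$
g\,v\,\ell^{\delta-d/s}\asymp w(t_k)\,\bigl(h(t_k)/t_k^d\bigr)^{1/s},
$$
while $\mes G_k\lesssim t_k^d\,h(R)/h(t_k)$ by (\ref{tube1}). Hence,
both for finite $s$ and for $s=\infty$,
\begin{equation}
\label{series}
N\lesssim h(R)^{1/s}\,\bigl\|(w(t_k))_{k\ge0}\bigr\|_{l_s}.
\end{equation}

{\bf Step 3.} In case a) we have $\sigma>0$, and Lemma \ref{potter}
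gives $w(t_k)\lesssim2^{-k\sigma/2}w(R)$. By (\ref{series}),
$N\lesssim h(R)^{1/s}w(R)=M(R)$.

In case b) we have $\sigma=0$. Since $L+k=\log(2\sqrt d/t_k)$,
$$
\Lambda(t_k)\asymp(L+k)^\gamma\,\tau(L+k),\qquad
\Psi(t_k)\asymp(L+k)^{-\alpha}\rho(L+k).
$$
Indeed, for small $t_k$ this follows from (\ref{logs}) and Lemma
\ref{potter}, applied to $\tau(1/t)$ and $\rho(1/t)$; for the other
$t_k$ all four quantities are $\asymp1$. By (\ref{alpha}) we can fix
$\eta$ with $\frac1s<\eta<\alpha+\frac\gamma s$. One more use of Lemma
\ref{potter} gives
$$
w(t_k)\lesssim(1+k/L)^{-\eta}\,w(R).
$$
The $l_s$-norm of the sequence $(1+k/L)^{-\eta}$ is $\lesssim L^{1/s}$.
Therefore
$$
N\lesssim h(R)^{1/s}\,w(R)\,L^{1/s}=R^{\theta/s}\,\Psi(R)\,L^{1/s}\asymp M(R).
$$
In both cases the assertion now follows from (\ref{holder}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Theorem \ref{local} with $G=\Omega$, $R=\sqrt d$ and any
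$z\in\Gamma$. It remains to see that polynomials belong to
$L_{q,v}(\Omega)$. On the layer $G_k$ we have $v\lesssim2^{k\lambda}$ by
Lemma \ref{potter}, and $\mes G_k\lesssim2^{-k\varkappa}$ by
(\ref{tube2}). Thus
$\int_\Omega v^q\,dx\lesssim\sum_{k\ge0}2^{k(\lambda q-\varkappa)}<\infty$
by (\ref{lamkap}).
\end{proof}

\begin{Rem}
Theorem 2 of \cite{vas} is a special case of Theorem \ref{local}. It
concerns the subdomains $\Omega_{{\cal D},F}$ attached to subtrees whose
root has level $j_0$. As constructed in \cite[\S 4]{vas}, such a
subdomain is a John domain with a constant depending only on $a$ and
$d$, and both its diameter and its distance to $\Gamma$ are
$\lesssim2^{-m_*j_0}$, where $m_*=m_*(\mathfrak{Z})$. After decreasing
$a$, we may therefore apply Theorem \ref{local} with
$R\asymp2^{-m_*j_0}$. By Lemma \ref{potter}, $M(R)$ is comparable to
$$
2^{m_*j_0(\beta-\delta)}\,\Psi(2^{-m_*j_0})\qquad\text{or}\qquad
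2^{-m_*j_0\theta/s}\,j_0^{-\alpha+1/s}\rho(j_0)\quad(j_0\ge1)
$$
in cases a) and b), respectively. These are the constants obtained
there. The construction from \cite{vas} is used only in this comparison
of statements.
\end{Rem}

The examples at the end of \cite{vas} show that the thresholds in
(\ref{beta}) and (\ref{alpha}) cannot be improved. The limiting case
$\beta_vq=d-\theta$, studied later in \cite{vas_lim}, is excluded both
in \cite{vas} and here: no choice of $\lambda$ and $\varkappa$ then
satisfies (\ref{lamkap}), and the integral in (\ref{final}) diverges.

\end{document}
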